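\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\opdiv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{A short proof of the quantitative global approximation \\
for the Stokes initial-boundary value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
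\maketitle

\begin{abstract}
We give a short proof of Higaki's quantitative Runge theorem for the 3d
nonstationary Stokes system on a bounded domain. Each Stokes eigenfunction is a
single layer potential, so it is enough to approximate one explicit kernel. We
do this by truncating one Taylor series, in a parameter that carries the pole to
infinity. The argument needs no unique continuation estimate, duality, or special
functions. It also gives a stronger theorem: the cost is a single exponential
instead of a double one, the approximation grows polynomially in space, and both
the approximation and the error decay exponentially in time.
\end{abstract}

\tableofcontents

\section{Introduction}

A global approximation theorem asserts that a solution of a linear equation on a
set with connected complement is a limit of solutions defined in the whole space.
The model is the theorem of Runge \cite{Run1885}. Elliptic versions are due to
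Lax \cite{Lax1956} and Malgrange \cite{Mal1955}, parabolic ones to Jones
\cite{Jon1975} and Enciso--Garc\'{\i}a-Ferrero--Peralta-Salas \cite{EGFPS2019},
and the version for the nonstationary Stokes system to Higaki--Sueur
\cite{HigSue2025}.

The quantitative problem is to bound the global solution in terms of the error.
Two methods are available. The first, due to R\"uland--Salo \cite{RulSal2019},
derives the bound by duality from quantitative unique continuation; see
\cite{EncPer2021} for the Schr\"odinger equation. The second follows Runge and
moves the poles of a potential away from the set. It was used for harmonic
functions by Andrievskii \cite{And1993}, and recently for the Helmholtz equation
by Chen--Cheng--Li \cite{CCL2026} and Charron \cite{Cha2026}. The last two papers
move the poles along a chain of balls and expand anew in Bessel functions at each
step.

Higaki \cite{Hig2025} solved the quantitative problem for the Stokes
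initial-boundary value problem by the first method, and we know of no other proof
of his result. His argument combines a Dunford integral, a three-cylinder
inequality, a singular value decomposition, an expansion in vector spherical
harmonics, and estimates of modified Bessel functions of large order. The purpose
of this paper is to prove his theorems without any of these tools. Our proof
belongs to the second method, but it moves each pole in a single step.

Throughout, $D\subset\R^3$ is a bounded domain with smooth boundary, as in
\cite{Hig2025}. Let $L^2_\sigma(D)$ be the $L^2$-closure of the divergence-free
fields in $C_0^\infty(D)^3$, and $\mathbb P$ the orthogonal projection onto it.
The Stokes operator is
\[
    \A=-\mathbb P\Delta,
    \qquad
    D(\A)=L^2_\sigma(D)\cap H^1_0(D)^3\cap H^2(D)^3,
\]
and $v(t)=e^{-t\A}v_0$ is the velocity in the no-slip problem
\begin{equation}\tag{S}\label{eq.S}
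    \left\{
    \begin{array}{ll}
    \partial_t v-\Delta v+\nabla q=0,\quad \opdiv v=0
    &\mbox{in}\ D\times(0,\infty),\\
    v=0&\mbox{on}\ \partial D\times(0,\infty),\\
    v=v_0&\mbox{on}\ D\times\{0\}.
    \end{array}\right.
\end{equation}
We use only the following textbook facts about $\A$; see
\cite[Chapter I, \S2]{Tem1979} and \cite[Theorem IV.6.1]{Gal2011}. The operator is
self-adjoint, and $L^2_\sigma(D)$ has an orthonormal basis of real eigenfunctions
$\phi_j$ with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Each $\phi_j$ has a
pressure $q_j$ with
\begin{equation}\label{eq.eigen}
    -\Delta\phi_j+\nabla q_j=\lambda_j\phi_j\quad\mbox{in}\ D,
    \qquad
    \|\phi_j\|_{H^2(D)}+\|q_j\|_{H^1(D)}\le C\lambda_j,
\end{equation}
where $C$ depends only on $D$.

Our main result is the following.

\begin{theorem}\label{thm.main1}
Assume that $\R^3\setminus D$ is connected. There are $C,\nu>0$, depending only on
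$D$, with the following property. For every $v_0\in D(\A)$ and every $\eps>0$, the
system
\begin{equation}\label{eq.global}
    \partial_t u-\Delta u+\nabla p=0,\qquad \opdiv u=0
    \qquad\mbox{in}\ \R^3\times[0,\infty)
\end{equation}
has a smooth solution $(u,p)$ such that, for $v(t)=e^{-t\A}v_0$ and all
$x\in\R^3$, $t\ge0$,
\begin{align}
    \|v(t)-u(t)\|_{L^2(D)}
    &\le \eps\,e^{-\lambda_1t}\|\A v_0\|_{L^2(D)},\label{approx.main}\\
    |u(x,t)|
    &\le (2\langle x\rangle)^{C\eps^{-\nu}}e^{-\lambda_1t}\|\A v_0\|_{L^2(D)}.
    \label{est.main}
\end{align}
\end{theorem}

It contains both main theorems of \cite{Hig2025}, which we restate.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{Hig2025}}]\label{thm.main2}
Assume that $\R^3\setminus D$ is connected. There are $C,\nu>0$ such that the
following hold for all $v_0\in D(\A)$ and $\eps>0$, where $v(t)=e^{-t\A}v_0$ and
$E=\exp(C\eps^{-\nu})$.
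\begin{enumerate}[(1)]
\item
There is a smooth solution $(u,p)$ of \eqref{eq.global} such that, for all
$x\in\R^3$ and $t\ge0$,
\begin{align*}
    \|v(t)-u(t)\|_{L^2(D)}&\le\eps\,e^t\|\A v_0\|_{L^2(D)},\\
    |u(x,t)|&\le e^{E}
    \max\big\{\langle x\rangle^{E},\,\exp(C\eps^{-1/2}|x|)\big\}
    e^t\|\A v_0\|_{L^2(D)}.
\end{align*}
\item
For each $0<T<\infty$, there are a smooth solution $(u_{\rm S},p_{\rm S})$ of
\eqref{eq.global} and $u_0\in C_0^\infty(\R^3)^3$ such that
\[
    \|v(t)-u_{\rm S}(t)-e^{t\Delta}u_0\|_{L^2(D)}\le\eps\|\A v_0\|_{L^2(D)},
    \quad 0\le t\le T,
\]
and, for all $x\in\R^3$ and $t\ge0$,
\[
    |u_{\rm S}(x,t)|\le e^E\langle x\rangle^Ee^t\|\A v_0\|_{L^2(D)},
    \qquad
    |u_0(x)|\le\exp(C\eps^{-\nu}E)\|v_0\|_{L^2(D)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item
Theorem \ref{thm.main1} removes one exponential from the cost and from the degree
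of growth, and it replaces $e^t$ by $e^{-\lambda_1t}$. It also shows that the heat
part $e^{t\Delta}u_0$ and the restriction to $[0,T]$ in Theorem
\ref{thm.main2} (2) are unnecessary. In \cite{Hig2025} the constants in (2) are
allowed to depend on $T$.

\item
The exponent $\nu$ given by the proof depends on the shape of the exterior of $D$,
and we do not try to optimize it. We treat only the no-slip condition, which is
the setting of the theorems of \cite{Hig2025}.

\item
Several ideas below have earlier sources. Splitting a layer potential into pieces
and moving their poles is Runge's idea; the closest quantitative versions known to
us are \cite{And1993,CCL2026,Cha2026}. Entire solutions that approximate the
Helmholtz kernel away from a curve are the needle sequences of Ikehata, who made
them explicit for straight needles \cite{Ike2007}, building on work of
Yarmukhamedov. Continuing a power series by a conformal change of variable is a
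classical summation device. Removing the phase of an outgoing wave to make it
analytic at infinity is the idea behind the Atkinson--Wilcox expansion
\cite{Wil1956}. Finally, our cutoff at spectral parameter $1/\eps$ and our
splitting into harmonic and Helmholtz parts have counterparts in \cite{Hig2025}.
No result of these papers is used in the proof.
\end{enumerate}
\end{remark}

The heart of the proof is Lemma \ref{lem.pole}. Let the pole of
$e^{\ii k|x|}/(4\pi|x|)$ travel to infinity along a rational curve, with a
parameter $z$ chosen so that infinity corresponds to $z=0$. After multiplication
by a phase independent of $x$, the kernel has two properties:
\begin{itemize}
\item
For $x$ in the set where we approximate, it is holomorphic in the whole disc
$|z|<1$. Hence its Taylor series converges there.
\item
For every $x\in\R^3$, it is holomorphic in a disc of radius comparable to
$\langle x\rangle^{-2}$. Hence its Taylor coefficients are global solutions of
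polynomial growth.
\end{itemize}
A partial sum of this series is the required approximation, and both of its
estimates come from Cauchy's formula.

Section \ref{sec.eigen} approximates a single eigenfunction. Section \ref{sec.prf}
sums over the eigenfunctions and proves the two theorems.

\paragraph{Notation}
\begin{itemize}
\item
$\langle x\rangle=(1+|x|^2)^{1/2}$, $B_M=\{x\in\R^3~|~|x|<M\}$, and
$\D=\{z\in\C~|~|z|<1\}$.
\item
For $\zeta,\zeta'\in\C^3$, the product $\zeta\cdot\zeta'=\sum_i\zeta_i\zeta_i'$ is
bilinear, while $|\zeta|$ is the Hermitian norm. Complex powers and square roots
are principal branches.
\item
For $k\ge0$ we set $G_k(x)=e^{\ii k|x|}/(4\pi|x|)$, so that
$-(\Delta+k^2)G_k=\delta_0$.
\item
For a scalar function $f$ we set $\mathcal Lf=\nabla^2f-(\Delta f)\,{\rm Id}$.
Thus $\curl\curl(fe)=(\mathcal Lf)e$ for every constant vector $e$.
\item
$\bm n$ is the outer unit normal and $\sigma$ the surface measure of $\partial D$.
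\item
$A\lesssim B$ means $A\le CB$. Constants may change from line to line. They depend
only on the fixed geometric data, and never on $\eps,\delta,k,j,x,z$ or $v_0$.
\end{itemize}

\section{Global approximation for the Stokes eigenvalue problem}
\label{sec.eigen}

In this section $\R^3\setminus D$ is connected. We prove the following
proposition after three lemmas.

\begin{proposition}\label{prop.eigen}
There are $C,\nu>0$ such that, whenever $0<\eps\le1/2$ and $\lambda_j\le1/\eps$,
the system
\begin{equation}\label{eq.U}
    -\Delta U+\nabla P=\lambda_jU,\qquad\opdiv U=0\qquad\mbox{in}\ \R^3
\end{equation}
has a smooth real solution $(U,P)$ with
\[
    \|\phi_j-U\|_{L^2(D)}\le C\eps,
    \qquad
    |U(x)|\le(2\langle x\rangle)^{C\eps^{-\nu}},\quad x\in\R^3.
\]
\end{proposition}

The first lemma writes an eigenfunction as a single layer potential.

\begin{lemma}\label{lem.layer}
Let $k=\sqrt{\lambda_j}$, $K=k^{-2}(G_k-G_0)$, and
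$g=\partial_{\bm n}\phi_j-q_j\bm n$. Then $\|g\|_{L^1(\partial D)}\lesssim k^2$ and
\begin{equation}\label{rep.phi}
    \phi_j(x)=\int_{\partial D}\mathcal LK(x-y)\,g(y)\dd\sigma(y),
    \quad x\in D.
\end{equation}
Moreover, for each fixed $M>0$,
\begin{equation}\label{est.shift}
    \|\nabla^2K(\cdot-\eta)-\nabla^2K\|_{L^2(B_M)}\lesssim k^2|\eta|^{1/2},
    \quad|\eta|\le M.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $g$ follows from \eqref{eq.eigen} and the trace theorem. Since
\[
    K(x)=\frac{\ii}{4\pi k}\int_0^1e^{\ii k\theta|x|}\dd\theta,
\]
we have $|\nabla^mK(x)|\lesssim(k+|x|^{-1})^{m-1}$ for $m=1,2,3$. In particular,
the distributional Hessian of $K$ is its pointwise Hessian. As
$k\ge\sqrt{\lambda_1}$, we have $|\nabla^2K|\lesssim k|x|^{-1}$ and
$|\nabla^3K|\lesssim k^2|x|^{-2}$ in $B_{2M}$. Use the first bound for
$|x|<2|\eta|$, and the second with the mean value theorem for $|x|\ge2|\eta|$. The
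square of the left-hand side of \eqref{est.shift} is then
\[
    \lesssim k^2\int_{|x|<3|\eta|}\frac{\dd x}{|x|^2}
    +k^4|\eta|^2\int_{|x|\ge2|\eta|}\frac{\dd x}{|x|^4}
    \lesssim k^4|\eta|.
\]

Let $\phi,q$ be the extensions of $\phi_j,q_j$ by zero. By the no-slip condition,
$\phi\in H^1(\R^3)^3$ and $\opdiv\phi=0$. Integration by parts in \eqref{eq.eigen}
gives
\[
    -(\Delta+k^2)\phi+\nabla q=g\,\sigma\quad\mbox{in}\ \mathcal D'(\R^3).
\]
Applying $\curl\curl$, we get $\Delta(\Delta+k^2)\phi=\curl\curl(g\,\sigma)$. On
the other hand $(\Delta+k^2)K=-G_0$, so $\Delta(\Delta+k^2)K=\delta_0$. Since
$\phi$ has compact support, convolution with $K$ gives
$\phi=\curl\curl(K*g\,\sigma)$, which is \eqref{rep.phi}.
\end{proof}

The second lemma provides the curves along which the poles will move. For a
bounded set $\Omega\subset\R^3$ and a polynomial map $\beta:\R\to\R^3$, consider
the condition that, for some $c>0$,
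\begin{equation}\label{cond.curve}
    |s\beta(s)-(1-s)x|\ge cs,\qquad x\in\Omega,\quad0\le s\le1.
\end{equation}
It says that the rational curve
\begin{equation}\label{def.gamma}
    \gamma(s)=\frac{s\beta(s)}{1-s},\qquad0\le s<1,
\end{equation}
runs from $0$ to infinity, and that $\dist(\gamma(s),\Omega)\ge cs/(1-s)$.

\begin{lemma}\label{lem.curve}
There is a finite partition of $\partial D$ into nonempty Borel sets $S_\ell$ such
that each of the bounded open sets $\Omega_\ell=\{x-y~|~x\in D,\ y\in S_\ell\}$
satisfies \eqref{cond.curve} with some polynomial map $\beta_\ell$.
\end{lemma}

\begin{proof}
The exterior $\R^3\setminus\overline D$ is connected. Indeed, it is locally
connected at each point of the smooth boundary, so the closures of its components
form a partition of the connected set $\R^3\setminus D$ into relatively open sets.

Fix $y_0\in\partial D$. Near $y_0$ the boundary is a $C^1$ graph over its tangent
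plane. Hence there is $0<r<1/2$ such that $\dist(y+s\bm n(y_0),D)\ge s/2$ for
$0\le s\le r$ and all $y\in\partial D$ near $y_0$. By connectedness, we can extend
$\gamma_0(s)=s\bm n(y_0)$ from $[0,r]$ to a continuous path on $[0,1)$ such that
$y_0+\gamma_0(s)\notin\overline D$ for $s>0$, and $\gamma_0(s)=e_1/(1-s)$ for $s$
near $1$, where $e_1=(1,0,0)$. The map $\beta_0(s)=(1-s)\gamma_0(s)/s$ extends
continuously to $[0,1]$. Set
\[
    d(s,x,y)=\Big|\beta_0(s)-\frac{1-s}{s}(x-y)\Big|,\qquad 0<s\le1.
\]
For $s<1$ this equals $\frac{1-s}{s}|y+\gamma_0(s)-x|$, and for $s=1$ it equals
$1$. Thus $d\ge1/4$ if $s\le r$, $x\in D$, and $y\in\partial D$ is near $y_0$.
Also, $d$ is positive on the compact set $[r,1]\times\overline D\times\{y_0\}$. By
continuity, there are $c>0$ and a neighborhood $S$ of $y_0$ in $\partial D$ such
that $d\ge2c$ on $(0,1]\times D\times S$.

By the Weierstrass theorem, there is a polynomial map $\beta$ with
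$|\beta-\beta_0|\le c$ on $[0,1]$. It satisfies \eqref{cond.curve} on
$\{x-y~|~x\in D,\ y\in S\}$. Finally, cover $\partial D$ by finitely many such
sets $S$ and make them disjoint.
\end{proof}

The third lemma is the main step.

\begin{lemma}[moving the pole to infinity]\label{lem.pole}
Let $\Omega\subset\R^3$ be nonempty, bounded and open, let $\beta$ be a polynomial
map satisfying \eqref{cond.curve}, and define $\gamma$ by \eqref{def.gamma}. There
are $C,\mu>0$ such that, for $0<\delta\le1/2$ and $0\le k\le1/\delta$, the
equation $(\Delta+k^2)H=0$ has a smooth solution in $\R^3$ with
\begin{alignat}{2}
    |\nabla^2G_k(x-\gamma(\delta))-\nabla^2H(x)|&\le\delta,
    &\qquad&x\in\Omega,\label{approx.H}\\
    |\nabla^2H(x)|&\le(2\langle x\rangle)^{C\delta^{-\mu}},
    &&x\in\R^3.\label{est.H}
\end{alignat}
\end{lemma}

\begin{proof}
We use twice the following consequence of $1-\frac12-\frac1{16}\ge\frac14$:
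\begin{equation}\label{est.cone}
    \xi\in\R^3,\quad\zeta\in\C^3,\quad|\zeta-\xi|\le\frac{|\xi|}4
    \qquad\Longrightarrow\qquad
    \Re(\zeta\cdot\zeta)\ge\frac{|\xi|^2}4.
\end{equation}

\smallskip
\emph{Step 1. The generating function.}
Set $\omega=\beta(1)$, which is nonzero by \eqref{cond.curve}, and let
$\tilde\beta$ be the polynomial map $(s\beta(s)-\omega)/(1-s)$. Let $L>0$ be a
Lipschitz constant of $s\mapsto s\beta(s)-(1-s)x$ on the complex disc $|s|\le2$,
valid for all $x\in\Omega$. Fix $\alpha=\min\{1/10,\,c/(20L)\}$. For $x\in\R^3$
and $z\in\D$, define
\begin{equation}\label{def.zeta}
    s=(1-z)^\alpha,
    \qquad
    \zeta=s\beta(s)-(1-s)x=\omega+(1-s)\big(\tilde\beta(s)-x\big).
\end{equation}
The open set $\mathcal O=\{(x,z)~|~\Re(\zeta\cdot\zeta)>0\}$ contains
$\R^3\times\{0\}$. On it, define
\begin{equation}\label{def.F}
    R=\sqrt{\zeta\cdot\zeta},
    \qquad
    \psi=\big(\tilde\beta(s)-x\big)\cdot\frac{\zeta+\omega}{R+|\omega|},
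    \qquad
    F(x,z)=\frac{(1-s)\,e^{\ii k\psi}}{4\pi R}.
\end{equation}
Since $\Re R>0$, these functions are smooth in $(x,z)$ and holomorphic in $z$. By
\eqref{def.zeta}, we have $(1-s)\psi=R-|\omega|$. For real $z\in(0,1)$ we also
have $R=(1-s)|x-\gamma(s)|$, and hence
\begin{equation}\label{eq.F.real}
    F(x,z)=e^{-\ii k|\omega|/(1-s)}\,G_k(x-\gamma(s)).
\end{equation}
So, for each $x\in\R^3$, the function $z\mapsto(\Delta_x+k^2)F(x,z)$ is
holomorphic near $0$ and vanishes for small $z>0$. It therefore vanishes near $0$,
and the Taylor coefficients
\[
    f_n(x)=\frac1{n!}\,\partial_z^nF(x,0),\qquad n\ge0,
\]
are smooth solutions of $(\Delta+k^2)f_n=0$ in $\R^3$.

From $\nabla_xR=-(1-s)\zeta/R$ and $\nabla_x\psi=-\zeta/R$, we see that each entry
of $e^{-\ii k\psi}\nabla_x^2F$ is a fixed polynomial in $k,s,\zeta,1/R$, of degree
at most $5$ in $1/R$. Recall that $k\le1/\delta$, $|s|\le2$ and $|R|\le|\zeta|$.
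We conclude that
\begin{equation}\label{est.F}
    |\zeta|+|\Im\psi|\lesssim1
    \qquad\Longrightarrow\qquad
    |\nabla_x^2F|\le e^{C/\delta}|R|^{-5}.
\end{equation}

\smallskip
\emph{Step 2. Approximation in $\Omega$.}
Let $x\in\Omega$ and $z\in\D$. Then $|\arg s|\le\alpha\pi/2$ and
$0<|s|\le2^\alpha\le1+\alpha$. Hence $\tau=\min\{|s|,1\}$ satisfies $|s|\le2\tau$
and $|s-\tau|\le5\alpha\tau$. The real vector $\xi=\tau\beta(\tau)-(1-\tau)x$
satisfies $|\xi|\ge c\tau$ by \eqref{cond.curve}, and
\[
    |\zeta-\xi|\le5L\alpha\tau\le\frac{|\xi|}4.
\]
By \eqref{est.cone}, we get $\Omega\times\D\subset\mathcal O$ and
$|R|\ge c\tau/2\ge c|1-z|^\alpha/4$. Moreover $\zeta$ and $\psi$ are bounded on
$\Omega\times\D$, because $|R+|\omega||\ge|\omega|$. Since $5\alpha\le1/2$,
\eqref{est.F} gives
\[
    |\nabla_x^2F(x,z)|\le e^{C/\delta}|1-z|^{-1/2}.
\]
The means of $|1-z|^{-1/2}$ over the circles $|z|=r<1$ are uniformly bounded.
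Cauchy's formula, with $r\to1$, therefore yields a constant $C_1>0$ such that
\[
    |\nabla^2f_n(x)|\le e^{C_1/\delta},\qquad x\in\Omega,\quad n\ge0.
\]
Now set $h=\delta^{1/\alpha}\le\delta$ and $N=\lceil(C_1+2)h^{-2}\rceil$, and
define
\begin{equation}\label{def.H}
    H(x)=e^{\ii k|\omega|/(1-\delta)}\sum_{n=0}^{N-1}(1-h)^nf_n(x).
\end{equation}
The point $z=1-h$ corresponds to $s=\delta$. By \eqref{eq.F.real}, the left-hand
side of \eqref{approx.H} is at most
\[
    e^{C_1/\delta}\sum_{n\ge N}(1-h)^n
    \le h^{-1}e^{C_1/\delta-hN}
    \le h^{-1}e^{-2/h}
    \le h\le\delta.
\]

\smallskip
\emph{Step 3. Growth in $\R^3$.}
Let $x\in\R^3$ and $|z|\le c_1\langle x\rangle^{-2}$, where $0<c_1\le1/2$. Then
$|1-s|\lesssim|z|$, so \eqref{def.zeta} gives
$|\zeta-\omega|\lesssim c_1\langle x\rangle^{-1}$. Fix $c_1$ so small that
$|\zeta-\omega|\le|\omega|/4$. By \eqref{est.cone}, we have $(x,z)\in\mathcal O$
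and $|R|\ge|\omega|/2$. Furthermore $|R-|\omega||\lesssim|\zeta-\omega|$, and thus
\[
    \psi=\big(-x+O(1)\big)\cdot
    \Big(\frac{\omega}{|\omega|}+O\big(\langle x\rangle^{-1}\big)\Big)
    =-\frac{x\cdot\omega}{|\omega|}+O(1).
\]
The leading term is real, so $\Im\psi$ is bounded, and \eqref{est.F} gives
$|\nabla_x^2F|\le e^{C/\delta}$. Cauchy's formula on the circle
$|z|=c_1\langle x\rangle^{-2}$ now yields
\[
    |\nabla^2f_n(x)|\le e^{C/\delta}\big(c_1^{-1}\langle x\rangle^2\big)^n.
\]
Summing over $n<N\lesssim\delta^{-2/\alpha}$, we obtain \eqref{est.H} with
$\mu=2/\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.eigen}]
Take $k,K,g$ from Lemma \ref{lem.layer} and $S_\ell,\Omega_\ell,\beta_\ell$ from
Lemma \ref{lem.curve}. Set $\delta=\eps^6$, so that
$k\le\eps^{-1/2}\le1/\delta$. Apply Lemma \ref{lem.pole} to each pair
$(\Omega_\ell,\beta_\ell)$, once with wave number $k$ and once with wave number
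$0$. Call the resulting functions $H_{\ell,k}$ and $H_{\ell,0}$, and let $\mu$ be
the largest of the exponents. The pole $\eta_\ell=\gamma_\ell(\delta)$ is the same
for both wave numbers, and $|\eta_\ell|\lesssim\delta$. For $\kappa\in\{0,k\}$,
set
\[
    W_\kappa(x)=\sum_\ell\int_{S_\ell}H_{\ell,\kappa}(x-y)\,g(y)\dd\sigma(y),
\]
and define
\[
    U=k^{-2}\curl\curl(W_k-W_0),\qquad P=-\opdiv W_0.
\]
Then $\opdiv U=0$. Since $(\Delta+\kappa^2)W_\kappa=0$ in $\R^3$, we also have
\[
    (\Delta+k^2)U=-\curl\curl W_0=-\nabla\opdiv W_0=\nabla P.
\]
Thus $(U,P)$ is a smooth solution of \eqref{eq.U}.

Put $K_\ell=k^{-2}(H_{\ell,k}-H_{\ell,0})$, so that
\[
    U(x)=\sum_\ell\int_{S_\ell}\mathcal LK_\ell(x-y)\,g(y)\dd\sigma(y).
\]
By \eqref{approx.H}, we have
$|\nabla^2K(\cdot-\eta_\ell)-\nabla^2K_\ell|\le2k^{-2}\delta$ in $\Omega_\ell$.
Hence \eqref{rep.phi}, Minkowski's inequality and \eqref{est.shift} give
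\[
\begin{split}
    \|\phi_j-U\|_{L^2(D)}
    &\lesssim\|g\|_{L^1(\partial D)}
    \max_\ell\|\nabla^2K-\nabla^2K_\ell\|_{L^2(\Omega_\ell)}\\
    &\lesssim k^2\big(k^2\delta^{1/2}+k^{-2}\delta\big)
    \le2\eps.
\end{split}
\]
Since $\langle x-y\rangle\lesssim\langle x\rangle$ for $y\in\partial D$, and
$k^{-2}\|g\|_{L^1(\partial D)}\lesssim1$, the bound \eqref{est.H} gives
$|U(x)|\le(2\langle x\rangle)^{C\eps^{-\nu}}$ with $\nu=6\mu$. As $\phi_j$ is
real, we may replace $(U,P)$ by its real part.
\end{proof}

\section{Proof of theorems}
\label{sec.prf}

It remains to discard the high modes of $v$ and to apply Proposition
\ref{prop.eigen} to the others.

\begin{proof}[Proof of Theorem \ref{thm.main1}]
Write $v_0=\sum_ja_j\phi_j$, so that
\[
    v(t)=\sum_ja_je^{-\lambda_jt}\phi_j,
    \qquad
    \|\A v_0\|_{L^2(D)}^2=\sum_j\lambda_j^2|a_j|^2.
\]
If $\eps\ge1/\lambda_1$, then $(u,p)=(0,0)$ satisfies \eqref{approx.main} and
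\eqref{est.main}. Assume from now on that $\eps<1/\lambda_1$.

By the min-max principle, $\lambda_j$ is at least the $j$-th eigenvalue of the
vector Dirichlet Laplacian in a cube containing $D$. Hence
$j^{2/3}\lesssim\lambda_j$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{est.sum}
    \sum_j|a_j|
    \le\Big(\sum_j\lambda_j^{-2}\Big)^{1/2}\|\A v_0\|_{L^2(D)}
    \lesssim\|\A v_0\|_{L^2(D)}.
\end{equation}
Let $0<\eps'\le1/2$. For each $j$ with $\lambda_j\le1/\eps'$, let $(U_j,P_j)$ be
given by Proposition \ref{prop.eigen} with $\eps'$ in place of $\eps$. The finite
sum
\[
    (u,p)(x,t)=\sum_{\lambda_j\le1/\eps'}a_je^{-\lambda_jt}\,(U_j,P_j)(x)
\]
is a smooth solution of \eqref{eq.global}, and it is real if $v_0$ is. By
\eqref{est.sum}, for $t\ge0$,
\[
\begin{split}
    e^{\lambda_1t}\|v(t)-u(t)\|_{L^2(D)}
    &\le\Big(\sum_{\lambda_j>1/\eps'}|a_j|^2\Big)^{1/2}
    +\sum_{\lambda_j\le1/\eps'}|a_j|\,\|\phi_j-U_j\|_{L^2(D)}\\
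    &\le C_2\,\eps'\,\|\A v_0\|_{L^2(D)},
\end{split}
\]
where $C_2$ depends only on $D$. In the same way,
\[
    e^{\lambda_1t}|u(x,t)|
    \le(2\langle x\rangle)^{C(\eps')^{-\nu}}\|\A v_0\|_{L^2(D)}.
\]
The choice $\eps'=\eps\min\{1/C_2,\,\lambda_1/2\}$ satisfies $\eps'\le1/2$ and
gives \eqref{approx.main} and \eqref{est.main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main2}]
Take $C,\nu$ and $(u,p)$ from Theorem \ref{thm.main1}. Since $C\eps^{-\nu}\le E$,
we have $(2\langle x\rangle)^{C\eps^{-\nu}}\le e^E\langle x\rangle^E$. Also
$e^{-\lambda_1t}\le1\le e^t$. Hence (1) holds for $(u,p)$, and (2) holds for every
$T$ with $(u_{\rm S},p_{\rm S})=(u,p)$ and $u_0=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And1993}
V.~V. Andrievskii,
Uniform harmonic approximation on compact sets in $\R^k$, $k\ge3$,
\emph{SIAM J. Math. Anal.} \textbf{24} (1993), 216--222.

\bibitem{Cha2026}
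P.~Charron,
Extension properties of solutions to the Helmholtz equation in $\R^3$ and
approximation by rescaled toral eigenfunctions,
arXiv:2612.11219.

\bibitem{CCL2026}
Y.~Chen, J.~Cheng, and T.~Li,
Explicit Runge approximation for Helmholtz equation with cylindrical harmonics,
arXiv:2607.23699.

\bibitem{EGFPS2019}
A.~Enciso, M.~\'A. Garc\'{\i}a-Ferrero, and D.~Peralta-Salas,
Approximation theorems for parabolic equations and movement of local hot spots,
\emph{Duke Math. J.} \textbf{168} (2019), 897--939.

\bibitem{EncPer2021}
A.~Enciso and D.~Peralta-Salas,
Approximation theorems for the Schr\"odinger equation and quantum vortex
reconnection,
\emph{Comm. Math. Phys.} \textbf{387} (2021), 1111--1149.

\bibitem{Gal2011}
G.~P. Galdi,
\emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations:
Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Hig2025}
M.~Higaki,
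An $L^2$-quantitative global approximation for the Stokes initial-boundary value
problem,
arXiv:2511.16079.

\bibitem{HigSue2025}
M.~Higaki and F.~Sueur,
A Runge-type approximation theorem for the 3D unsteady Stokes system,
arXiv:2408.17228.

\bibitem{Ike2007}
M.~Ikehata,
Probe method and a Carleman function,
\emph{Inverse Problems} \textbf{23} (2007), 1871--1894; arXiv:math/0701126.

\bibitem{Jon1975}
B.~F. Jones, Jr.,
An approximation theorem of Runge type for the heat equation,
\emph{Proc. Amer. Math. Soc.} \textbf{52} (1975), 289--292.

\bibitem{Lax1956}
P.~D. Lax,
A stability theorem for solutions of abstract differential equations, and its
application to the study of the local behavior of solutions of elliptic equations,
\emph{Comm. Pure Appl. Math.} \textbf{9} (1956), 747--766.

\bibitem{Mal1955}
B.~Malgrange,
Existence et approximation des solutions des \'equations aux d\'eriv\'ees
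partielles et des \'equations de convolution,
\emph{Ann. Inst. Fourier} \textbf{6} (1955--56), 271--355.

\bibitem{RulSal2019}
A.~R\"uland and M.~Salo,
Quantitative Runge approximation and inverse problems,
\emph{Int. Math. Res. Not.} (2019), no.~20, 6216--6234.

\bibitem{Run1885}
C.~Runge,
Zur Theorie der eindeutigen analytischen Functionen,
\emph{Acta Math.} \textbf{6} (1885), 229--244.

\bibitem{Tem1979}
R.~Temam,
\emph{Navier--Stokes Equations: Theory and Numerical Analysis}, revised ed.,
North-Holland, 1979.

\bibitem{Wil1956}
C.~H. Wilcox,
A generalization of theorems of Rellich and Atkinson,
\emph{Proc. Amer. Math. Soc.} \textbf{7} (1956), 271--276.

\end{thebibliography}

\end{document}
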